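\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm,a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assu}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\TT}{\mathcal T}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ls}{\lesssim}

\begin{document}
\title[Mass sub-critical NLS with low weights]{Scattering for defocusing mass sub-critical NLS with low weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $L^2$-scattering for the defocusing nonlinear Schr\"odinger equation with nonlinearity $|u|^pu$, $\frac2d<p<\frac4d$, and large non-radial data satisfying $\langle x\rangle^su_0\in L^2(\R^d)$. Shen and Wu proved scattering for $s$ close to $1$, with restrictions on $p$ when $d\ge9$.

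Our first result covers every $d$ and every such $p$, for $s$ above an explicit threshold $s_*$. The threshold is less than $\frac12$ when $p\ge\frac4{d+1}$, and less than the scaling-critical weight $\frac2p-\frac d2$ when $p\le\frac4{d+1}$. For the 3D quadratic equation it is $\frac5{12}$. The proof uses a modified energy built from correlations of the solution at two nearby times.

Our second result needs no weight: for $d\ge3$, the scattering data form a dense $G_\delta$ subset of $L^2$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
We consider the defocusing nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{nls}
i\partial_tu+\tfrac12\Delta u=|u|^pu,\qquad u(0)=u_0\in L^2(\R^d),\qquad \tfrac2d<p<\tfrac4d.
\end{equation}
Its solutions are global and conserve the mass $\|u(t)\|_2^2$. Let $S(t)=e^{\frac12it\Delta}$. A solution \emph{scatters} if there are $u_\pm\in L^2$ with $\|u(t)-S(t)u_\pm\|_2\to0$ as $t\to\pm\infty$.

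We write $\F H^s=\{f:\langle x\rangle^sf\in L^2\}$ and
\[
\sigma=\frac2p-\frac d2\in\Big(0,\frac d2\Big),\qquad \kappa=\min\{p,1\}.
\]
The scaling $u\mapsto\lambda^{2/p}u(\lambda^2t,\lambda x)$ preserves both \eqref{nls} and $\||x|^\sigma u_0\|_2$. Thus $\sigma$ is the critical weight, and weights $s<\sigma$ are supercritical for the scattering problem.

\subsection{Historical background}
The condition $p>\frac2d$ is needed for scattering \cite{Bar}. Tsutsumi and Yajima \cite{TY} proved scattering for data in $H^1\cap\F H^1$, and Hayashi and Ozawa \cite{HO} removed the $H^1$ assumption. For data in $H^1\cap\F H^1$, convergence in stronger norms is studied in \cite{BGTV,BFGO}. These works rest on the pseudo-conformal energy, which is infinite for general data in $\F H^s$ with $s<1$.

For fractional weights, small data were treated by Nakanishi and Ozawa \cite{NO}. Killip, Masaki, Murphy and Visan \cite{KMMV} showed, in a range of $p$, that an a priori bound on the critical weighted norm implies scattering. For $d=3$, $p=1$ and radial data with the critical weight $\frac12$, Shen and Wu \cite{SW2} proved global well-posedness. Asymptotic completeness in that space is stated as a conjecture in \cite{GSWY}.

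The closest earlier work is that of Shen and Wu \cite{SW}. To our knowledge it contains the best large data results below $\F H^1$. It proves scattering
\begin{itemize}
\item for $s>\frac{14}{15}$ when $d=3$, and for $s>\frac{18}{19}$ when $d=1$;
\item for $s$ sufficiently close to $1$ in the other dimensions, provided $p<\frac2{d-4}$ when $9\le d\le11$ and $p<\frac2{d-2}$ when $d\ge12$.
\end{itemize}
Without weights, almost sure scattering is known for several kinds of random data \cite{BT,Lat,SW}.

\subsection{Main result I: fractional weighted scattering}
We first state the three-dimensional case, and then the general theorem that contains it.

\begin{thm}[3D case]\label{thm:3d}
Let $d=3$ and $u_0\in\F H^s$. Suppose that $\frac23<p<\frac43$ and $s\ge\frac{21}{32}$, or that $1\le p<\frac43$ and $s>\frac5{12}$. Then the solution of \eqref{nls} scatters.
\end{thm}

\begin{thm}[General dimensions]\label{thm:main}
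Let $d\ge1$ and $\frac2d<p<\frac4d$. Define
\begin{equation}\label{sstar}
s_*=\begin{cases}
\max\Big\{\dfrac{2-\kappa\sigma}{4+\kappa},\ \dfrac{4+\kappa}{2+\kappa}\cdot\dfrac{\sigma}{1+2\sigma}\Big\},&d\ge2,\\[3mm]
\max\Big\{\dfrac{(2-\sigma)^2}{8-\sigma},\ \dfrac{\sigma(8-\sigma)}{4+11\sigma-2\sigma^2}\Big\},&d=1.
\end{cases}
\end{equation}
If $s>s_*$ and $u_0\in\F H^s$, then the solution of \eqref{nls} scatters. More precisely, there are $u_\pm\in L^2$, $\delta=\delta(d,p,s)>0$ and $C=C(d,p,s,u_0)$ such that
\[
\|u(t)-S(t)u_\pm\|_2\le C|t|^{-\delta/2}\qquad\text{for }\pm t\ge1.
\]
\end{thm}

\begin{remark}\label{rem:values}
The following facts are read off from \eqref{sstar}.
\begin{enumerate}
\item We have $s_*<\max\{\frac12,\frac{2\sigma}{1+2\sigma}\}$. Hence $s=\frac d{d+1}$ suffices for every $p$, and $s=\frac12$ suffices when $p\ge\frac4{d+1}$. For every $p$ we have $s_*<\frac59$ if $d=2$ and $s_*<\frac{21}{32}$ if $d=3$.
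\item For $d\ge2$, we have $s_*<\sigma$ exactly when $\sigma>\frac1{2+\kappa}$. This includes all $p\le\frac4{d+1}$, and it reads $p<\frac32$ for $d=2$ and $p<\frac{12}{11}$ for $d=3$. For $d=1$ the condition is $\sigma>3-\sqrt7$. In these ranges the theorem covers the critical weight and an interval of supercritical weights.
\item In particular, every solution of the 3D quadratic equation with data in $\F H^{1/2}$ scatters, without symmetry or smallness. Our data have finite mass and the convergence is in $L^2$, so this does not settle the conjecture in \cite{GSWY}, which concerns the homogeneous weighted norm.
\end{enumerate}
\end{remark}

\subsection{Main result II: generic scattering}
The most natural question is whether \emph{every} $L^2$ solution scatters. We neither prove nor disprove this. We also do not reach the critical weight when $p$ is near $\frac4d$, and we do not claim that $s_*$ is optimal. In the sense of Baire category, however, no weight is needed.

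\begin{thm}\label{thm:generic}
Let $d\ge3$ and $\frac2d<p<\frac4d$. The set of $u_0$ for which the solution of \eqref{nls} scatters is a dense $G_\delta$ subset of $L^2(\R^d)$.
\end{thm}

\subsection{Main ideas}
As in \cite{TY,SW}, the pseudo-conformal transform turns $u$ into an $H^s$ solution $\U$ of an NLS with a coefficient that is singular at $t=0$. As in \cite{SW}, we control $\U$ as $t\to0$ by an almost conserved energy. It is enough to keep that energy below $t^{\delta-1}$ for some $\delta>0$. The energy and the estimates are different from those in \cite{SW}.

\subsubsection{An energy made of time correlations}
Our energy plays the role of the one in the $I$-method \cite{CKSTT}, but it is an average in $h$ of $-\im\langle\U(t+h),\U(t)\rangle$, with a correction from the potential energy. Its flux is the error of the trapezoid rule for $|z|^{p+2}$ between $\U(t)$ and $\U(t+h)$. The flux therefore vanishes to order $2+\kappa$ in the time increment, however small $p$ is. This is in the spirit of the flux estimates for the Euler equations in \cite{CET,DR}. The use of time regularity to avoid differentiating a rough nonlinearity is due to Kato \cite{Kato}.

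\subsubsection{A long-time estimate for increments}
An energy bound makes $\U$ H\"older continuous in time with values in $L^2$. The potential $|\U|^p$ is then dominated by a few piecewise static potentials, and these act weakly on fast waves. We prove this by a Tomas--Stein argument, as in \cite{RV}. An induction on $h$, based on the identity behind Marchaud's inequality, then bounds the increments on intervals much longer than the local existence time. The result is analogous to Dodson's long-time Strichartz estimate \cite{Dod}. Long-time estimates are also combined with a modified energy in Wang's recent work on the 2D cubic equation \cite{Wang}. We use no Morawetz estimate.

\subsection{Organization of the paper}
Section \ref{sec:pre} contains preliminaries and introduces the modified energy. Section \ref{sec:acl} proves the almost conservation law in normalized variables. Theorem \ref{thm:main}, and with it Theorem \ref{thm:3d}, is proved in Section \ref{sec:scat}. Theorem \ref{thm:generic} is proved in Section \ref{sec:gen}.

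\section{Preliminary}\label{sec:pre}

\subsection{Notation}
We write $\|\cdot\|_r$ for the norm of $L^r(\R^d)$, $\langle f,g\rangle=\int f\bar g$, and $\F f=\hat f$ for the unitary Fourier transform. Set
\[
L=i\partial_t+\tfrac12\Delta,\quad F(z)=|z|^pz,\quad G(z)=\tfrac2{p+2}|z|^{p+2},\quad \delta_hU(t)=U(t+h)-U(t),
\]
\[
\gamma=p\sigma=2-\tfrac{dp}2\in(0,1),\qquad q=\tfrac{4(p+2)}{dp}>p+2.
\]
For real $N>0$, $P_{\le N}$ has symbol $\varphi(\xi/N)$, where $0\le\varphi\le1$ is smooth, radial, equal to $1$ for $|\xi|\le1$ and equal to $0$ for $|\xi|\ge2$. Let $P_{>N}=1-P_{\le N}$. Throughout, $0<s<1$ and
\[
m_N(\xi)=\min\{|\xi|,\,N^{1-s}|\xi|^s\}.
\]
The letter $c$ denotes a small positive exponent that may change from line to line. We use freely Bernstein's inequality and the Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
\|f\|_{p+2}^{p+2}\ls\|f\|_2^{p+2-dp/2}\|\nabla f\|_2^{dp/2}.
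\end{equation}

\subsection{Schr\"odinger equations}
Call $(q_1,r_1)$ admissible if $\frac2{q_1}+\frac d{r_1}=\frac d2$, $q_1>2$ and $2\le r_1\le\infty$. The pair $(q,p+2)$ is admissible. For admissible pairs and $t_0\in I$, the Strichartz estimate \cite{Caz} is
\[
\|Y\|_{L^{q_1}_tL^{r_1}_x(I)}\ls\|Y(t_0)\|_2+\|LY\|_{L^{q_2'}_tL^{r_2'}_x(I)}.
\]
With H\"older's inequality it gives
\begin{align}
\int_I\|S(t)f\|_{p+2}^{p+2}\,dt&\ls|I|^{\gamma/2}\|f\|_2^{p+2},\label{str1}\\
\int_I\!\int W|S(t)f|^2\,dx\,dt&\ls|I|^{1-d\vartheta/2}\|W\|_{L^\infty_tL^{1/\vartheta}_x}\|f\|_2^2\qquad(0<\vartheta\le1,\ d\vartheta<2).\label{str2}
\end{align}

\begin{lem}[\cite{Tsu,Caz}]\label{lem:L2}
For $u_0\in L^2$, equation \eqref{nls} has a unique solution in $C(\R;L^2)\cap L^q_{\rm loc}(\R;L^{p+2})$. It conserves mass. Each admissible norm of $u$ on a unit time interval is bounded in terms of $\|u_0\|_2$. For each $R>0$, the solution map is Lipschitz from bounded subsets of $L^2$ to $C([-R,R];L^2)$.
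\end{lem}

\subsection{Pseudo-conformal transform}
For $t>0$ let $\TT u(t,x)=(it)^{-d/2}e^{i|x|^2/2t}\,\bar u(\frac1t,\frac xt)$. Then
\begin{equation}\label{pc}
\|\TT u(t)\|_2=\|u(1/t)\|_2,\qquad \TT(S(\cdot)f)(t)=S(t)\F^{-1}\bar f.
\end{equation}
If $u$ solves \eqref{nls}, then $\U=\TT u$ belongs to $C((0,\infty);L^2)\cap L^q_{\rm loc}L^{p+2}$ and solves
\begin{equation}\label{nlspc}
L\U=t^{-\gamma}F(\U).
\end{equation}

\begin{lem}\label{lem:Hs}
If $u_0\in\F H^s$, then $\U$ is continuous and bounded from $[t_1,\infty)$ to $H^s$ for every $t_1>0$.
\end{lem}
\begin{proof}
By Galilean invariance, $\U(t,\cdot-y)$ is the transform of the solution with data $e^{iy\cdot x}u_0$. Lemma \ref{lem:L2} gives
\[
\sup_{t\ge t_1}\|\U(t,\cdot-y)-\U(t)\|_2\le C\|(e^{iy\cdot x}-1)u_0\|_2
\]
with $C$ independent of $y$. Square this and integrate against $|y|^{-d-2s}dy$. The right side becomes a multiple of $\||x|^su_0\|_2^2$, and we obtain the $\dot H^s$ bound. Continuity follows by dominated convergence.
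\end{proof}

\subsection{The modified energy}
Let $U\in C_tH^s\cap L^q_{\rm loc}L^{p+2}$ solve $LU=a(t)F(U)$ on a half-line, where $a$ is positive, smooth and decreasing. Define
\begin{align*}
Q(t)&=a(t)\int G(U(t))\,dx,\qquad Q_N(t)=a(t)\int G(P_{\le N}U(t))\,dx,\\
e_h(t)&=-\im\langle U(t+h),U(t)\rangle-\frac p2\int_t^{t+h}Q(r)\,dr,\\
\E_N(t)&=(1-s)N^{2-2s}\int_0^{N^{-2}}e_h(t)\,\frac{dh}{h^{1+s}}.
\end{align*}
For smooth solutions, $e_h/h$ tends to the energy $\frac12\|\nabla U\|_2^2+Q$ as $h\to0$.

Since $r^{-1-s}$ is strictly decreasing, $\int_0^xr^{-1-s}\sin r\,dr$ is positive and comparable to $\min\{x^{1-s},1\}$. Hence there is $c_0=c_0(s)>0$ such that
\begin{equation}\label{sine}
(1-s)N^{2-2s}\int_0^{N^{-2}}\sin\big(\tfrac12h|\xi|^2\big)\frac{dh}{h^{1+s}}\ge c_0\,m_N(\xi)^2.
\end{equation}
The quantity that $\E_N$ will control is
\[
\HH_N(t)=c_0\|m_N(D)U(t)\|_2^2+Q_N(t).
\]

\begin{lem}[Energy inequality]\label{lem:identity}
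For $h>0$, the function $e_h$ is locally absolutely continuous, and for almost every $t$,
\begin{equation}\label{ident}
-e_h'(t)\le\frac{a(t)-a(t+h)}2\int\big(G(U(t+h))+G(U(t))\big)dx+Ca(t)R_h(t),
\end{equation}
where $C=C(p)$ and
\[
R_h(t)=\int\big(|U(t+h)|+|U(t)|\big)^{p-\kappa}|\delta_hU(t)|^{2+\kappa}\,dx.
\]
\end{lem}
\begin{proof}
Write $U_h=U(\cdot+h)$ and $a_h=a(\cdot+h)$. The mass identity for Strichartz solutions, after polarization, gives
\[
-\frac d{dt}\im\langle U_h,U\rangle=a_h\re\langle F(U_h),U\rangle-a\re\langle U_h,F(U)\rangle.
\]
With $\Gamma(w,z)=\re(F(w)\bar z)-\frac p2G(w)$, we obtain
\[
e_h'=(a_h-a)\int\Gamma(U_h,U)\,dx+a\int\big(\Gamma(U_h,U)-\Gamma(U,U_h)\big)dx.
\]
Young's inequality gives $\Gamma(w,z)\le\frac12(G(w)+G(z))$. Since $a_h\le a$, this handles the first term.

For the second term, put $\psi(r)=G(z+r(w-z))$. Then
\begin{align*}
\Gamma(w,z)-\Gamma(z,w)&=\psi(1)-\psi(0)-\tfrac12\big(\psi'(0)+\psi'(1)\big)\\
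&=\int_0^1\big(\tfrac12-r\big)\big(\psi''(r)-\psi''(0)\big)dr.
\end{align*}
The Hessian $D^2G$ is homogeneous of degree $p$ and smooth away from $0$. Hence $|D^2G(z_1)-D^2G(z_2)|\ls(|z_1|+|z_2|)^{p-\kappa}|z_1-z_2|^\kappa$, and the last integral is $O((|w|+|z|)^{p-\kappa}|w-z|^{2+\kappa})$.
\end{proof}

\section{An almost conservation law}\label{sec:acl}

\subsection{The normalized problem}
Define
\begin{equation}\label{Theta}
\theta_0=\begin{cases}\frac2{1+2\sigma},&d\ge2,\\1,&d=1,\end{cases}\qquad\quad \Theta(\theta)=\theta+\kappa\Big(1-\frac{\theta\sigma}2\Big).
\end{equation}
Fix $0<\theta<\theta_0$. Then $\theta<2$, $\theta\sigma<1$ and $\Theta(\theta)>\theta$. When $d=1$ we also require $s\ge\frac14$.

\begin{assu}\label{assu}
Let $T\ge1$ and $a(t)=(1+t/T)^{-\gamma}$. The function $U\in C([0,\infty);H^s)\cap L^q_{\rm loc}L^{p+2}$ solves $LU=aF(U)$ and satisfies
\[
\sup_{t\ge0}\big(\|m_\mu(D)U(t)\|_2+\|P_{\le\mu}U(t)\|_{p+2}\big)\le K.
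\]
The frequency $\mu\ge1$ is sufficiently large in terms of $d,p,s,K$.
\end{assu}

This assumption is in force throughout the section. Implicit constants depend on $d,p,s,\theta,K$, but not on $\mu$, $T$ or the mass of $U$. Note that $0<a\le1$ and $|a'|\le1/T$. Put
\[
\omega(h)=\max\{h,\ \mu^{2s-2}h^s\},
\]
so that $\omega(h)=h$ for $h\ge\mu^{-2}$. We prove the following two propositions.

\begin{prop}[Local estimates]\label{prop:local}
For $t\ge0$ and $h>0$,
\begin{gather}
\|\delta_hU(t)\|_2^2\ls\omega(h),\label{loc1}\\
\int_t^{t+h}\|U(r)\|_{p+2}^{p+2}\,dr\ls h^{\gamma/2}\omega(h)^{1-\gamma/2},\label{loc2}\\
\int_t^{t+\mu^{-2}}|Q(r)-Q_\mu(t)|\,dr\ls\mu^{-2-c}.\label{loc3}
\end{gather}
The integral defining $\E_\mu(t)$ converges absolutely, and
\begin{equation}\label{loc4}
\HH_\mu(t)\le\E_\mu(t)+C\mu^{-c}.
\end{equation}
\end{prop}

\begin{prop}[Flux estimate]\label{prop:flux}
We have
\[
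\mu^{2-2s}\int_0^{\mu^{-2}}\!\!\int_0^TR_h(t)\,dt\,\frac{dh}{h^{1+s}}\ls(\mu^\theta+T)\,\mu^{-\Theta(\theta)}.
\]
\end{prop}

\subsection{Proof of Proposition \ref{prop:local}}
$\bullet$ \textbf{Short intervals.} Let $h\le\mu^{-2}$ and $\omega=\omega(h)$, so that $h\le\omega\le\mu^{-2}$. Put $\phi=P_{\le h^{-1/2}}U(t)$. Assumption \ref{assu} gives
\[
\|U(t)-\phi\|_2^2+h\|\nabla\phi\|_2^2+h^2\|\Delta\phi\|_2^2\ls\omega.
\]
The function $\phi-P_{\le\mu}U(t)$ has $L^2$ norm $O(1)$. Applying \eqref{GN} to it, we get
\begin{equation}\label{phi}
\|\phi\|_{p+2}^{p+2}\ls(\omega/h)^{1-\gamma/2}\le\omega/h.
\end{equation}
For $r\in[t,t+h]$ set
\[
Y(r)=U(r)-\phi,\qquad \widetilde Y(r)=S(r-t-h)U(t)-\phi.
\]
Then $LY=-\frac12\Delta\phi+aF(\phi+Y)$ and $L\widetilde Y=-\frac12\Delta\phi$. With $X=L^\infty_rL^2_x\cap L^q_rL^{p+2}_x$, the Strichartz estimate gives $\|\widetilde Y\|_X\ls\omega^{1/2}$ and
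\[
\|Y\|_X\ls\omega^{1/2}+h^{1-\frac1q}(\omega/h)^{\frac{p+1}{p+2}}+h^{\gamma/2}\|Y\|_X^{p+1}.
\]
The middle term is at most $\omega^{1/2}$, because $q>p+2$ and $h,\omega\le1$. Since $\omega\le\mu^{-2}$ is small, a continuity argument yields $\|Y\|_X\ls\omega^{1/2}$. This proves \eqref{loc1} for such $h$. By H\"older's inequality in time,
\begin{equation}\label{Y}
\int_t^{t+h}\big(\|Y\|_{p+2}^{p+2}+\|\widetilde Y\|_{p+2}^{p+2}\big)dr\ls h^{\gamma/2}\omega^{1+p/2}\le\mu^{-p}h^{\gamma/2}\omega^{1-\gamma/2}.
\end{equation}
Together with \eqref{phi}, this proves \eqref{loc2} for such $h$. For \eqref{loc3}, take $h=\mu^{-2}$ and use \eqref{Y}, $|a'|\le1$, and $|G(U)-G(\phi)|\ls(|U|+|\phi|)^{p+1}|Y|$.

$\bullet$ \textbf{Long intervals.} For $h\ge\mu^{-2}$, \eqref{loc2} follows by summing over short intervals. Let $\psi=P_{\le\mu}\delta_hU(t)$, so that $\|\nabla\psi\|_2+\|\psi\|_{p+2}\ls1$. Pairing the equation for $P_{\le\mu}U$ with $\psi$ gives
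\[
\|\psi\|_2^2\ls\int_t^{t+h}\big(\|\nabla P_{\le\mu}U\|_2+\|U\|_{p+2}^{p+1}\big)dr\ls h.
\]
Since $\|P_{>\mu}U\|_2^2\ls\mu^{-2}\le h$, \eqref{loc1} follows.

$\bullet$ \textbf{Coercivity.} Let $h\le\mu^{-2}$ again. Duhamel's formula gives
\[
-\im\langle U(t+h),U(t)\rangle=\int\sin\big(\tfrac12h|\xi|^2\big)|\hat U(t)|^2d\xi+\re\int_t^{t+h}a\,\langle F(U),U+\widetilde Y-Y\rangle\,dr.
\]
We have $a\langle F(U),U\rangle=(1+\frac p2)Q$. By \eqref{loc2} and \eqref{Y},
\[
e_h(t)=\int\sin\big(\tfrac12h|\xi|^2\big)|\hat U(t)|^2d\xi+\int_t^{t+h}Q\,dr+O\big(\mu^{-c}h^{\gamma/2}\omega^{1-\gamma/2}\big).
\]
The substitution $h=\mu^{-2}x$ shows that
\[
\mu^{2-2s}\int_0^{\mu^{-2}}h^{\gamma/2}\omega(h)^{1-\gamma/2}\frac{dh}{h^{1+s}}=\int_0^1x^{(1-s)\gamma/2-1}dx<\infty.
\]
Together with $U(t)\in H^s$ and \eqref{loc2}, this gives absolute convergence. It also shows that the error term contributes $O(\mu^{-c})$ to $\E_\mu(t)$. By \eqref{loc3}, $Q\ge0$ and $Q_\mu\ls1$,
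\[
\int_t^{t+h}Q\,dr\ge hQ_\mu(t)-C\min\{h,\mu^{-2-c}\}.
\]
Integrating in $h$ and using \eqref{sine}, we obtain \eqref{loc4}. \qed

\subsection{A weighted estimate for free waves}
\begin{lem}\label{lem:free}
Let $1\le\lambda\le\mu$, and let $I\subset[0,\infty)$ be an interval of length $\ell$. Let $f\in L^2$. If $\lambda>1$, suppose that $\hat f$ is supported in $\{|\xi|\ge\lambda\}$. Then, for some $0<c\le1$,
\[
\int_I\!\int|U|^p|S(t)f|^2\,dx\,dt\ls\big((\ell\lambda^{-\theta})^c+\ell\lambda^{-\theta}\big)\|f\|_2^2.
\]
\end{lem}
\begin{proof}
By subdividing $I$ we may assume $\ell\le\lambda^\theta$. We also normalize $\|f\|_2=1$.

$\bullet$ \textbf{Decomposition of the potential.} Let $v=P_{\le\lambda}U$. Assumption \ref{assu}, Bernstein's inequality and \eqref{loc1} give
\begin{gather*}
\|\nabla v\|_2+\|v\|_{p+2}\ls1,\qquad\|U-v\|_2\ls\lambda^{-1},\qquad\|U-v\|_{\dot H^s}\ls\lambda^{s-1},\\
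\|v(t)-v(t')\|_2^2\ls|t-t'|+\lambda^{-2}.
\end{gather*}
Let $\ell_k=2^{-k}\ell$, and let $n\ge0$ be the least integer with $\ell_n\le\lambda^{-2}$. Then $n\ls1+\log\lambda$. For $0\le k\le n$, divide $I$ into pieces of length $\ell_k$. Let $v_k(t)$ be the value of $v$ at the left endpoint of the piece containing $t$. Put
\[
w_0=v_0,\qquad w_k=v_k-v_{k-1}\quad(1\le k\le n),\qquad z=U-v_n.
\]
Each $w_k$ is independent of $t$ on the pieces of length $\ell_k$. Uniformly in $t\in I$,
\[
\|w_k\|_{p+2}\ls1,\qquad\|w_k\|_2^2\ls\ell_k\quad(k\ge1),\qquad\|z\|_2\ls\lambda^{-1},\qquad\|z\|_{\dot H^s}\ls\lambda^{s-1}.
\]
Moreover, $|U|^p\ls|z|^p+(n+1)^p\sum_{k=0}^n|w_k|^p$.

$\bullet$ \textbf{The remainder.} If $d\ge2$, then $p<2$. By \eqref{str2} with $\vartheta=p/2$, the contribution of $|z|^p$ is
\[
\ls\ell^{\gamma/2}\lambda^{-p}=(\ell\lambda^{-2/\sigma})^{\gamma/2}\le(\ell\lambda^{-\theta})^{\gamma/2}.
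\]
If $d=1$, then $0<\frac12-\frac1p<s$. Interpolation and Sobolev's inequality give $\|z\|_p\ls\lambda^{-1/2-1/p}$. By \eqref{str2} with $\vartheta=1$, the contribution is $\ls\ell^{1/2}\lambda^{-1}\le(\ell\lambda^{-\theta})^{1/2}$.

$\bullet$ \textbf{The step functions.} Fix $k$ and put $W=1_I|w_k|^p$. It suffices to prove
\begin{equation}\label{step}
\iint W|S(t)f|^2\,dx\,dt\ls(\ell\lambda^{-\theta_0})^c,
\end{equation}
because $\theta<\theta_0$ absorbs the powers of $n+1$. Let $\vartheta_0=\frac p{p+2}$ and $\nu=1-\frac{d\vartheta_0}2>0$.

If $\ell\le\lambda^{-2}$, then \eqref{str2} gives the bound $\ell^\nu\le(\ell\lambda^{-2})^{\nu/2}$, which implies \eqref{step}. This includes the case $\lambda=1$.

Now let $\ell>\lambda^{-2}$. Since $f=P_{>\lambda/2}f$, the $TT^*$ argument reduces \eqref{step} to a bound on $L^2_{t,x}$ for
\[
g\longmapsto W^{1/2}(t)\int S(t-t')P_{>\lambda/2}^2\,W^{1/2}(t')g(t')\,dt'.
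\]
Insert a smooth dyadic partition of unity in $t-t'$. On the part where $|t-t'|\ls\lambda^{-2}$, use the dispersive bound $\|S(t)\|_{L^{(p+2)'}\to L^{p+2}}\ls|t|^{\nu-1}$. This part has norm $\ls\lambda^{-2\nu}\le(\ell\lambda^{-2})^{\nu/2}$. The other parts are $W^{1/2}\mathcal K_\rho W^{1/2}$, where $\lambda^{-2}\le\rho\le2\ell$ is dyadic,
\[
\mathcal K_\rho g(t)=\int\chi\Big(\frac{t-t'}\rho\Big)S(t-t')P_{>\lambda/2}^2\,g(t')\,dt',
\]
and $\chi$ is smooth and supported in $\frac12\le|t|\le2$.

Let $k_\rho(\tau,x)$ be the Fourier transform in time of the convolution kernel of $\mathcal K_\rho$. We claim that
\begin{equation}\label{kernel}
\sup_{\tau,x}|k_\rho(\tau,x)|\ls\lambda^{-1}\rho^{-(d-1)/2}.
\end{equation}
If $|\tau|\le\lambda^2/16$, then $|\tau+\frac12|\xi|^2|\ge\frac14|\xi|^2$ for $|\xi|\ge\lambda/2$. Hence
\[
|k_\rho|\ls\int_{|\xi|\ge\lambda/2}\rho\,\big|\hat\chi\big(\rho(\tau+\tfrac12|\xi|^2)\big)\big|\,d\xi\ls\rho^{1-d/2}(\rho\lambda^2)^{-1/2},
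\]
as claimed. If $|\tau|>\lambda^2/16$, we may discard $P_{>\lambda/2}^2$, which is convolution with a measure of bounded total variation. We are left with
\[
\int\chi(t/\rho)(2\pi it)^{-d/2}e^{i\Psi(t)}dt,\qquad\Psi(t)=-t\tau+\frac{|x|^2}{2t}.
\]
If $|x|^2\le\rho^2|\tau|/4$, then $\Psi'$ is monotone on each half-line and $|\Psi'|\ge|\tau|/2$ for $\rho/2\le|t|\le2\rho$. Otherwise $|\Psi''|\gtrsim|\tau|/\rho$ there. Since $\rho|\tau|\gtrsim1$, van der Corput's lemma \cite[Chapter VIII]{Stein} gives the bound $\rho^{-d/2}(\rho/|\tau|)^{1/2}$ in both cases. This proves \eqref{kernel}.

By Plancherel's theorem in $t$, the right side of \eqref{kernel} bounds $\mathcal K_\rho$ from $L^1_xL^2_t$ to $L^\infty_xL^2_t$. On $L^2_{t,x}$ its norm is $O(\rho)$. We interpolate, and then split time into intervals $J$ of length $\rho$. Each such interval interacts with $O(1)$ others. For $0<\vartheta\le1$, H\"older's inequality therefore gives
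\begin{equation}\label{Krho}
\|W^{1/2}\mathcal K_\rho W^{1/2}\|_{L^2\to L^2}\ls\rho^{1-\frac{(d+1)\vartheta}2}\lambda^{-\vartheta}\sup_{|J|=\rho}\|W\|_{L^{1/\vartheta}_xL^\infty_t(J)}.
\end{equation}
There are two cases.

If $\rho\le2\ell_k$, then $J$ meets $O(1)$ pieces. Taking $\vartheta=\vartheta_0$, we bound \eqref{Krho} by $(\rho^{\sigma+1/2}/\lambda)^{\vartheta_0}$.

If $\rho>2\ell_k$, then $k\ge1$ and $J$ meets $O(\rho/\ell_k)$ pieces. Hence $\|w_k\|^2_{L^2_xL^\infty_t(J\cap I)}\ls\rho$. For $d\ge2$ we take $\vartheta=p/2$ and obtain $(\rho^{\sigma+1/2}/\lambda)^{p/2}$. For $d=1$, the bounds on $\|\nabla v\|_2$ and $\|v\|_{p+2}$ imply $\|w_k\|_\infty\ls1$. Since $p>2$, we may take $\vartheta=1$ and obtain $\rho/\lambda$.

For $d\ge2$ we have $\sigma+\frac12=1/\theta_0$. For $d=1$ we have $\sigma+\frac12=\frac2p<1$, so $\rho^{\sigma+1/2}/\lambda\le(\rho/\lambda)^{2/p}$. Thus each of the bounds above is $O((\rho\lambda^{-\theta_0})^c)$. Summing in $\rho$ proves \eqref{step}.
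\end{proof}

\subsection{Long-time estimate for increments}
Let $\mathcal V$ be the set of weights
\[
V(t,x)=|U(t+r,x)|^p+|U(t+r',x)|^p,\qquad r,r'\ge0.
\]
Lemma \ref{lem:free} holds with any $V\in\mathcal V$ in place of $|U|^p$. Define
\[
\|Z\|_{X_1(I)}=\sup_{V\in\mathcal V}\|V^{1/2}Z\|_{L^2(I\times\R^d)},\qquad\|Z\|_{X_2(I)}=\|Z\|_{L^{p+2}(I\times\R^d)}.
\]
For $0<h\le1$ put $\lambda_h=\min\{\mu,h^{-1/2}\}$.

\begin{lem}\label{lem:duh}
Let $0<h\le1$, $h\le\ell\le\lambda_h^\theta$ and $t_0\ge0$. Put $I=[t_0,t_0+\ell]$ and $I^+=[t_0,t_0+2\ell]$. Suppose that $Z\in C(I^+;L^2)$ solves $LZ=V^{1/2}g\in L^{q'}_tL^{(p+2)'}_x$, where $V\in\mathcal V$. Then
\begin{align*}
\|\delta_hZ\|_{X_1(I)}&\ls\|Z(t_0)\|_2+\big((\ell\lambda_h^{-\theta})^c+h^c\big)\|g\|_{L^2(I^+\times\R^d)},\\
\|\delta_hZ\|_{X_2(I)}&\ls\ell^{\frac\gamma{2(p+2)}}\big(\|Z(t_0)\|_2+\|g\|_{L^2(I^+\times\R^d)}\big).
\end{align*}
\end{lem}
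\begin{proof}
Let $B'$ be a Fourier multiplier whose symbol is $O(\min\{1,|\xi|/\lambda_h\})$. Split $f$ into dyadic frequency pieces, keeping the frequencies $\ls1$ in one piece and those $\gtrsim\lambda_h$ in another. If $|I'|\le\lambda_h^\theta$, Lemma \ref{lem:free} and $\theta<2$ give
\begin{equation}\label{mult}
\begin{split}
\|S(t)B'f\|_{X_1(I')}&\ls\sum_{1\le\lambda\le\lambda_h}\Big(\frac\lambda{\lambda_h}\Big)^{1-\theta/2}(|I'|\lambda_h^{-\theta})^c\|f\|_2\\
&\ls(|I'|\lambda_h^{-\theta})^c\|f\|_2.
\end{split}
\end{equation}
The symbol of $B=S(h)-1$ is $O(\min\{1,|\xi|^2/\lambda_h^2\})$. Thus $B$ is a multiplier of this type, and it is also a product of two of them. Duhamel's formula gives
\begin{align*}
\delta_hZ(t)=BS(t-t_0)Z(t_0)&-i\int_{t_0}^tBS(t-t')V^{1/2}g(t')\,dt'\\
&-i\int_t^{t+h}S(t+h-t')V^{1/2}g(t')\,dt'.
\end{align*}
The first term is bounded by \eqref{mult} and \eqref{str1}.

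For the second term we use a Whitney decomposition, as in \cite{CK}. Up to a null set, the triangle $\{t'<t\}\cap I^2$ is the union of the squares $I'_{\rm right}\times I'_{\rm left}$ formed by the two halves of the dyadic subintervals $I'$ of $I$. On a square of side $\ell'$, the operator factors through $L^2_x$. By \eqref{mult}, its dual and \eqref{str1}, its norm is $O((\ell'\lambda_h^{-\theta})^c)$ from $L^2_{t,x}$ to $X_1$, and $O(\ell'^{\,\gamma/(2p+4)})$ from $L^2_{t,x}$ to $X_2$. Squares of equal size have disjoint projections on both axes. Their sum therefore obeys the same bounds, where for $X_2$ we use $p+2\ge2$. Summing over the sizes gives the required estimates.

For the third term, cut $[t_0,\infty)$ into intervals of length $h$. The strip $\{t<t'<t+h\}$ then splits into two families of triangles of side $h$. Within each family the projections are disjoint. Repeat the preceding argument, using Lemma \ref{lem:free} with $\lambda=1$ in place of \eqref{mult}. This gives the norms $O(h^c)$ and $O(h^{\gamma/(2p+4)})$.
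\end{proof}

\begin{lem}\label{lem:long}
Let $0<h\le\mu^{-2}$ and $\tau=\min\{T,\mu^\theta\}$. Then
\[
\|\delta_hU\|_{X_1([0,T])}^2\ls\frac T\tau\,\omega(h),\qquad\|\delta_hU\|_{X_2([0,T])}^{p+2}\ls\frac T\tau\,\tau^{\gamma/2}\omega(h)^{1+p/2}.
\]
\end{lem}
\begin{proof}
Let $0<\varepsilon\le\frac12$ be chosen below. For $0<h\le1$ put $Z_h=\delta_hU$ and $\tau_h=\varepsilon\min\{T,\lambda_h^\theta\}$. Define
\begin{align*}
D_1(h)&=\omega(h)^{-1/2}\sup_I\Big(\frac{\tau_h}{|I|}\Big)^{1/2}\|Z_h\|_{X_1(I)},\\
D_2(h)&=\omega(h)^{-1/2}\sup_I\Big(\frac{\tau_h^{1-\gamma/2}}{|I|}\Big)^{\frac1{p+2}}\|Z_h\|_{X_2(I)}.
\end{align*}
The suprema are over intervals $I\subset[0,\infty)$ with $|I|\ge\tau_h$. By subdivision, they do not change if we also require $|I|\le2\tau_h$. It suffices to bound $D_1$ and $D_2$ uniformly in $h$, and then take $I=[0,T]$.

By \eqref{loc2} and H\"older's inequality,
\[
\|Z_h\|_{X_1(I)}^2+\|Z_h\|_{X_2(I)}^{p+2}\ls1+|I|.
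\]
Hence $D_1(h)$ and $D_2(h)$ are finite for every $h$, and they are $O_\varepsilon(1)$ for $\varepsilon<h\le1$.

Let $h\le\varepsilon$ and $\tau_h\le|I|\le2\tau_h$. Then $h\le|I|\le\min\{T,\lambda_h^\theta\}$. With $V=|U|^p+|U(\cdot+h)|^p$, the equation gives
\[
|LZ_h|\ls V|Z_h|+\frac hT|U|^{p+1}.
\]
So $LZ_h=V^{1/2}g$, and by \eqref{loc2},
\[
\|g\|_{L^2(I^+\times\R^d)}\ls\|Z_h\|_{X_1(I^+)}+hT^{-1/2}\ls(1+D_1(h))\,\omega(h)^{1/2}.
\]
Also $\|Z_h(t)\|_2\ls\omega(h)^{1/2}$ by \eqref{loc1}. Now use the identity
\[
2Z_h=Z_{2h}-\delta_hZ_h.
\]
We estimate $\delta_hZ_h$ by Lemma \ref{lem:duh}. For $Z_{2h}$ we use $\omega(2h)\le2\omega(h)$ and $\tau_{2h}\le\tau_h\le2^{\theta/2}\tau_{2h}$. This gives, with $C$ independent of $\varepsilon$,
\begin{align*}
2D_1(h)&\le2^{\frac12+\frac\theta4}D_1(2h)+C+C\varepsilon^cD_1(h),\\
2D_2(h)&\le2^{\frac12+\frac\theta4}D_2(2h)+C(1+D_1(h)).
\end{align*}
Since $\theta<2$, we can fix $\varepsilon$ with $2^{\frac12+\frac\theta4}<2-C\varepsilon^c$. Iterating from $h\in(\varepsilon,2\varepsilon]$ bounds $D_1$, and then $D_2$.
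\end{proof}

\subsection{Proof of Proposition \ref{prop:flux}}
Let $h\le\mu^{-2}$. By H\"older's inequality, Lemma \ref{lem:long} and $\gamma=p\sigma$,
\begin{align*}
\int_0^TR_h\,dt&\ls\big(\|\delta_hU\|_{X_1([0,T])}^2\big)^{1-\frac\kappa p}\big(\|\delta_hU\|_{X_2([0,T])}^{p+2}\big)^{\frac\kappa p}\\
&\ls(1+T\mu^{-\theta})\,\mu^{\theta\kappa\sigma/2}\,\omega(h)^{1+\kappa/2}.
\end{align*}
Since $\mu^{2-2s}\int_0^{\mu^{-2}}\omega(h)^{1+\kappa/2}h^{-1-s}dh\ls\mu^{-\kappa}$, the proposition follows from \eqref{Theta}. \qed

\section{Scattering in fractional weighted space}\label{sec:scat}
We may assume $s_*<s<1$. When $d=1$ we have $s_*>\frac3{10}$, so Section \ref{sec:acl} applies. The symmetry $u(t)\mapsto\bar u(-t)$ allows us to consider only positive times.

From now on, $Q$, $Q_N$, $e_h$, $\E_N$, $\HH_N$ and $R_h$ refer to the solution $\U$ of \eqref{nlspc}, with $a(t)=t^{-\gamma}$. Constants may depend on $u_0$.

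\subsection{Choice of parameters}
Let $\beta(\Theta)=\frac{2+\Theta}{(1+\sigma)\Theta}$. From \eqref{Theta},
\[
\beta_0:=\beta(\Theta(\theta_0))=\begin{cases}\dfrac{4+\kappa}{2+\kappa(1+\sigma)},&d\ge2,\\[3mm]\dfrac{8-\sigma}{(4-\sigma)(1+\sigma)},&d=1.\end{cases}
\]
The two entries in \eqref{sstar} are $1-\beta_0^{-1}$ and $1-(1+\sigma\beta_0)^{-1}$. Thus $s>s_*$ means that $(1-s)\beta_0<1$ and $\sigma\beta_0<\frac s{1-s}$. By continuity, we can fix $\theta<\theta_0$, $0<\Theta'<\Theta(\theta)$ and $0<\delta<\min\{s,\sigma,1-\gamma\}$ such that $\beta=\beta(\Theta')$ satisfies
\begin{equation}\label{par}
(1-s)\beta<1,\qquad(\sigma-\delta)\beta<\frac{s-\delta}{1-s}.
\end{equation}
For $N_0\ge1$, define $N(t)$ and $E(t)$ by
\[
E(t)=N(t)^{2-2s}=N_0^{2-2s}t^{\delta-1}.
\]

\begin{prop}\label{prop:energy}
There exist $A$ and $N_0$ such that $\HH_{N(t)}(t)\le AE(t)$ for all $0<t\le1$.
\end{prop}

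The proof is a bootstrap. Given $A\ge1$ and $0<t_1\le1$, the hypothesis is
\begin{equation}\label{boot}
\HH_{N(t)}(t)\le AE(t)\qquad\text{for }t_1\le t\le1.
\end{equation}
Below, $o(1)$ denotes a quantity that tends to $0$ as $N_0\to\infty$ with $A$ fixed, uniformly in $t$ and $t_1$.

\subsection{Rescaling}
\begin{lem}\label{lem:rescale}
Assume \eqref{boot}, and let $N_0$ be large in terms of $A$. For $t\in[t_1,1]$ and $N=N(t)$, the integral defining $\E_N(t)$ converges absolutely, and
\begin{gather}
\HH_N(t)\le\E_N(t)+o(1)E(t),\label{r1}\\
\int_t^{t+N^{-2}}Q(r)\,dr\le(A+o(1))N^{-2}E(t),\label{r2}\\
\int_0^{N^{-2}}\!\!\int_t^{2t}a(r)R_h(r)\,dr\,\frac{dh}{h^{1+s}}\ls_A(t/N_0)^c,\label{r3}\\
\sup_{t\le t'\le2t}\|\U(t')-\U(t)\|_2^2\ls_AtE(t).\label{r4}
\end{gather}
\end{lem}
\begin{proof}
Fix $t_*\in[t_1,1]$, and write $N_*,E_*,a_*$ for the values of $N,E,a$ at $t_*$. Define $\ell$, $T$, $\mu$ and $U$ by
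\[
\ell^{2+2\sigma}=\frac{t_*^{2\sigma}}{E_*},\quad T=\frac{t_*}{\ell^2},\quad\mu=N_*\ell,\quad U(t,x)=t_*^{-\sigma}\ell^{2/p}\,\U(t_*+\ell^2t,\ell x).
\]
Then $LU=(1+t/T)^{-\gamma}F(U)$. Under this change of variables, frequency $N_*$ becomes $\mu$. The quantities $Q$, $Q_{N_*}$, $\E_{N_*}$ and $\HH_{N_*}$ are divided by $E_*$. Squared $L^2$ norms, $e_h$ and $\int aR_h\,dt$ are divided by $\ell^2E_*$.

We have
\begin{equation}\label{Tmu}
T^{1+\sigma}=N_0^{2-2s}t_*^{\delta-\sigma},\qquad\mu^2T=N_*^2t_*=N_0^2\,t_*^{-\frac{s-\delta}{1-s}}.
\end{equation}
By \eqref{par}, $T^{(1+\sigma)\beta}\le\mu^2T$. Since $(1+\sigma)\beta=1+2/\Theta'$, it follows that
\begin{equation}\label{Tmu2}
1\le T\le\mu^{\Theta'},\qquad\mu\ge(N_0/t_*)^c.
\end{equation}

To verify Assumption \ref{assu} with $K=K(A)$, we show that for all $t\ge t_*$,
\begin{equation}\label{check}
\|m_{N_*}(D)\U(t)\|_2^2+a_*\|P_{\le N_*}\U(t)\|_{p+2}^{p+2}\ls_AE_*.
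\end{equation}
For the first term, use \eqref{boot} and $m_{N_*}\le(N_*/N(t))^{1-s}m_{N(t)}$ when $t\le1$. Use Lemma \ref{lem:Hs} when $t\ge1$.

For the second term, write $\U(t)=v+w$, where $v=P_{\le N(t)}\U(t)$ if $t\le1$ and $v=0$ if $t>1$. The function $E/a$ is decreasing because $\gamma+\delta<1$. Hence \eqref{boot} gives $a_*\|v\|_{p+2}^{p+2}\ls_AE_*$. By \eqref{boot}, mass conservation and Lemma \ref{lem:Hs}, we have $\|w\|_{H^s}\ls_A1$. Sobolev's inequality then gives
\[
a_*\|P_{\le N_*}w\|_{p+2}^{p+2}\ls_Aa_*+a_*N_*^{\frac{dp}2-s(p+2)}=a_*+E_*\mu^{-p(1+\sigma)}\le2E_*.
\]
This proves \eqref{check}.

Propositions \ref{prop:local} and \ref{prop:flux} now apply to $U$. By \eqref{Tmu2}, the right side in Proposition \ref{prop:flux} is $O(\mu^{-c})$. After scaling back, \eqref{loc4} gives \eqref{r1}, and \eqref{loc3} with \eqref{boot} gives \eqref{r2}. Proposition \ref{prop:flux} gives \eqref{r3}, because $E_*=N_*^{2-2s}$. Finally, \eqref{loc1} with $h\le T$ gives \eqref{r4}.
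\end{proof}

\subsection{Energy estimate towards the origin}
\begin{proof}[Proof of Proposition \ref{prop:energy}]
By Lemma \ref{lem:Hs} and \eqref{GN}, there is $A_0\ge1$, independent of $N_0$, such that $\HH_{N_0}(1)\le A_0E(1)$. So Lemma \ref{lem:rescale} applies with $t_1=1$ for some $N_0$. Since $e_h(1)$ is continuous in $h$, it follows that
\[
C_0:=\int_0^1|e_h(1)|\,\frac{dh}{h^{1+s}}<\infty.
\]
This number depends on neither $A$ nor $N_0$. Using $\gamma<1-\delta$, we fix $A>A_0$ such that
\begin{equation}\label{A}
C_0+1+\frac\gamma{1-\delta}A<A.
\end{equation}

Assume \eqref{boot}. Let $t\in[t_1,1]$, $N=N(t)$ and $h\le N^{-2}$. For $r\ge t$ we have $h/r\le N_0^{-2}$ by \eqref{Tmu}. Therefore
\[
a(r)-a(r+h)\le\gamma h\,\frac{a(r)}r\le(1+o(1))\gamma h\,\frac{a(r+h)}{r+h}.
\]
Integrating \eqref{ident} over $[t,1]$, we obtain
\[
e_h(t)\le e_h(1)+(1+o(1))\gamma h\int_t^2Q(r)\frac{dr}r+C\int_t^1a(r)R_h(r)\,dr.
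\]
Multiply by $(1-s)N^{2-2s}h^{-1-s}$ and integrate over $0<h<N^{-2}$. For the last term, cover $[t,1]$ by the intervals $[2^jt,2^{j+1}t]$ with $2^jt\le1$. Since $N^{-2}\le N(2^jt)^{-2}$, \eqref{r3} applies to each of them, and the bounds sum to $o(1)$. Hence
\begin{equation}\label{almost}
\E_N(t)\le(C_0+o(1))E(t)+(1+o(1))\gamma\int_t^2Q(r)\frac{dr}r.
\end{equation}

To bound the integral, set $r_0=t$ and $r_{j+1}=r_j+N(r_j)^{-2}$ as long as $r_j\le1$. Then $r_{j+1}/r_j=1+o(1)$. By \eqref{r2},
\begin{align*}
\int_t^1Q(r)\frac{dr}r&\le(A+o(1))\sum_j(r_{j+1}-r_j)\frac{E(r_j)}{r_j}\\
&\le(A+o(1))\int_t^\infty E(r)\frac{dr}r=\frac{A+o(1)}{1-\delta}E(t).
\end{align*}
The integral over $[1,2]$ is a fixed finite number, so it is $o(1)E(t)$. Combining this with \eqref{r1} and \eqref{almost} gives
\[
\HH_{N(t)}(t)\le\Big(C_0+\frac\gamma{1-\delta}A+o(1)\Big)E(t).
\]
Fix $N_0$ so large that the $o(1)$ is at most $1$. By \eqref{A}, hypothesis \eqref{boot} then implies the same inequality with strict sign on $[t_1,1]$. The function $t\mapsto\HH_{N(t)}(t)$ is continuous by Lemma \ref{lem:Hs}, and \eqref{boot} holds for $t_1=1$. Hence it holds for every $t_1>0$.
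\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By Proposition \ref{prop:energy}, estimate \eqref{r4} holds for all $0<t\le1$, and its right side is $O(t^\delta)$. Summing over dyadic times, we find $\U_0\in L^2$ with $\|\U(t)-\U_0\|_2\ls t^{\delta/2}$. Since $tN(t)^2\ge1$, we have $\min\{1,t|\xi|^2\}\le t\,m_{N(t)}(\xi)^2$. Hence
\[
\|(S(t)-1)\U(t)\|_2^2\ls t\,\HH_{N(t)}(t)\ls t^\delta,
\]
and therefore $\|\U(t)-S(t)\U_0\|_2\ls t^{\delta/2}$. Define $u_+$ by $\F^{-1}\overline{u_+}=\U_0$. By \eqref{pc},
\[
\|u(t)-S(t)u_+\|_2\ls t^{-\delta/2}\qquad\text{for }t\ge1.
\]
This proves Theorem \ref{thm:main}. For $d=3$, \eqref{sstar} gives $s_*<\frac{21}{32}$ for all $p$ and $s_*\le\frac5{12}$ for $p\ge1$, so Theorem \ref{thm:3d} follows. \qed

\section{Generic scattering}\label{sec:gen}
We begin with a uniform version of the standard duality argument for the weak scattering state.

\begin{lem}\label{lem:weak}
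Let $d\ge3$. For every $u_0\in L^2$, $S(-t)u(t)$ has a weak limit $\Omega u_0\in L^2$ as $t\to+\infty$. For each Schwartz function $\phi$, the map $u_0\mapsto\langle\Omega u_0,\phi\rangle$ is continuous on $L^2$.
\end{lem}
\begin{proof}
We have $\frac d{dt}\langle S(-t)u,\phi\rangle=-i\langle F(u),S(t)\phi\rangle$. If $p\le1$, the dispersive estimate gives
\[
|\langle F(u),S(t)\phi\rangle|\le\|u_0\|_2^{p+1}\|S(t)\phi\|_{2/(1-p)}\ls_\phi\|u_0\|_2^{p+1}t^{-dp/2},
\]
and $dp/2>1$. If $p>1$, then $d=3$. The pair $\big(\frac{4(p+1)}{3(p-1)},p+1\big)$ is admissible, and its time exponent exceeds $p+1$. By Lemma \ref{lem:L2}, for $n\ge1$,
\[
\int_n^{n+1}|\langle F(u),S(t)\phi\rangle|\,dt\ls_\phi n^{-3/2}\int_n^{n+1}\|u\|_{p+1}^{p+1}\,dt\le C(\|u_0\|_2)\,n^{-3/2}.
\]
In both cases $\langle S(-t)u(t),\phi\rangle$ converges, uniformly for $u_0$ in bounded sets. Mass conservation gives the weak limit. For each fixed $t$ the pairing is continuous in $u_0$, so its limit is continuous too.
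\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
By Lemma \ref{lem:weak}, $\|\Omega u_0\|_2$ is a supremum of continuous functions of $u_0$. Hence
\[
\mathcal D(u_0)=\|u_0\|_2-\|\Omega u_0\|_2\ge0
\]
is upper semicontinuous. A weakly convergent family in $L^2$ converges strongly exactly when the norms converge to the norm of the limit. So the data that scatter forward form the set
\[
\{\mathcal D=0\}=\bigcap_{n\ge1}\{\mathcal D<1/n\},
\]
which is a $G_\delta$. The same holds backward in time. By Theorem \ref{thm:main}, or already by \cite{TY}, the intersection of the two sets contains all Schwartz functions. It is therefore dense.
\end{proof}

\end{document}
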